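\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L^p}
\newcommand{\WW}{\mathbb W^p}
\newcommand{\NN}{\mathbf N}
\newcommand{\BMO}{\mathrm{BMO}}
\DeclareMathOperator{\re}{Re}

\title[The exact range of Dunkl maximal regularity in BMO]
{Global-in-time maximal regularity for the Dunkl heat equation in BMO: the exact range of multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B35; Secondary 35K15, 33C52}
\keywords{Dunkl heat equation, maximal regularity, bounded mean oscillation, complex multiplicities, hyperplane arrangements}

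\begin{document}

\begin{abstract}
We determine all multiplicities for which the Dunkl heat equation has global-in-time maximal regularity in BMO. The multiplicities may be arbitrary complex numbers attached to an arbitrary finite family of hyperplanes through the origin, with no invariance assumption. For each time exponent $1<p<\infty$, maximal regularity holds if and only if the Dunkl weight is locally integrable. The estimate then controls the full Euclidean Hessian of the solution. This extends and strengthens a theorem of Huo, Lee, Wen and Wu on nonnegative invariant multiplicities for root systems and $p=2$. We also characterize the admissible initial values.
\end{abstract}
\maketitle

\section{Introduction and main results}

The solution of the classical Cauchy problem $\partial_tu-\Delta u=f$, $u(\cdot,0)=0$, on $\R^N\times(0,\infty)$ obeys
$$
 \|\partial_tu\|_{L^p(\R_+;L^q)}+\|\nabla^2u\|_{L^p(\R_+;L^q)}\leq C\|f\|_{L^p(\R_+;L^q)},\qquad 1<p,q<\infty.
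$$
This inequality is false for $q=\infty$, which leads one to measure mean oscillations instead. Write $B=B(c,\rho)$ for a Euclidean ball and $f_B(t)$ for the average of $f(\cdot,t)$ over $B$. For $1<p<\infty$, let $\LL=\mathbb L^p(\R_+;\BMO)$ consist of the functions $f\in L^1_{\rm loc}(\R^N\times[0,\infty))$ with
\begin{equation}\label{e:norm}
 \|f\|_{\LL}^p=\sup_B\frac1{|B|}\int_0^\infty\int_B|f(x,t)-f_B(t)|^p\,dx\,dt<\infty.
\end{equation}
Ogawa and Shimizu \cite{OS} proved maximal regularity for $p=2$ with the time integral restricted to $(0,\rho^2)$. Duong, Li, Wu and Yan \cite{DLWY} removed this restriction.

We study the same question for the Dunkl heat equation. Let $R_+$ be a finite set of pairwise nonproportional unit vectors in $\R^N$, and let $\kappa:R_+\to\mathbb C$ be any function. With $x_\alpha=\langle\alpha,x\rangle$, $\partial_\alpha=\langle\alpha,\nabla\rangle$ and $\sigma_\alpha x=x-2x_\alpha\alpha$, put
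\begin{equation}\label{e:lap}
 \Delta_\kappa=\Delta+\sum_{\alpha\in R_+}\kappa(\alpha)D_\alpha,\qquad
 D_\alpha v=\frac{2\partial_\alpha v}{x_\alpha}-\frac{v-v\circ\sigma_\alpha}{x_\alpha^2},
\end{equation}
and
$$
 w_\kappa(x)=\prod_{\alpha\in R_+}|x_\alpha|^{2\kappa(\alpha)},\qquad d\mu_\kappa=w_\kappa\,dx.
$$
We speak of the \emph{invariant case} when $R_+\cup(-R_+)$ is a root system and the even extension of $\kappa$ is invariant under its reflection group. Then $\Delta_\kappa$ is the Dunkl Laplacian \cite{D88,D89}. The Cauchy problem is
\begin{equation}\label{e:pde}
 \partial_tu-\Delta_\kappa u=f\quad\text{in }\R^N\times(0,\infty),\qquad u(\cdot,0)=0.
\end{equation}

Huo, Lee, Wen and Wu \cite[Theorem~1.1]{HLWW} recently treated the invariant case with $\kappa\geq0$. They showed that the Duhamel integral is the only weak solution of \eqref{e:pde} with $u\in C([0,\infty);L^2_{\rm loc}(\mu_\kappa))$ and $\Delta_\kappa u\in\mathbb L^2$, and that
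\begin{equation}\label{e:old}
 \|\partial_tu\|_{\mathbb L^2}+\|\Delta_\kappa u\|_{\mathbb L^2}\leq C\|f\|_{\mathbb L^2}.
\end{equation}
Their oscillations are taken with respect to $\mu_\kappa$, which gives the same space (Lemma~\ref{l:weight}). Their proof uses the self-adjointness of $\Delta_\kappa$ and Gaussian bounds for its heat kernel. For other results with $\kappa\geq0$, see \cite{DK} on maximal regularity in $L^q(\mu_\kappa)$, \cite{DH} on the coincidence of Dunkl and classical Lipschitz spaces, and \cite{Mix} on Riesz transforms with derivatives of mixed type. Lebesgue-space estimates for parabolic Bessel operators are found in \cite{BL,MNS}.

Since $\LL$ does not depend on $\kappa$, one can ask for which $R_+$ and $\kappa$ an estimate such as \eqref{e:old} is true. Let $\WW$ be the space of functions $u(x,t)=\int_0^t\partial_su(x,s)\,ds$ for which $\partial_tu$ and the entries of the distributional Hessian $\nabla^2u$ lie in $\LL$. Set
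$$
 \|u\|_{\WW}=\|\partial_tu\|_{\LL}+\|\nabla^2u\|_{\LL}.
$$
For such $u$, formula \eqref{e:lap} defines $\Delta_\kappa u$ almost everywhere. Let $\mathcal V$ be the family of subspaces spanned by subsets of $R_+$, including $\{0\}$, and define
$$
 \NN_V=\dim V+2\sum_{\alpha\in R_+\cap V}\kappa(\alpha),\qquad V\in\mathcal V.
$$

\begin{theorem}\label{t:main}
Let $R_+$ and $\kappa:R_+\to\mathbb C$ be arbitrary as above, and let $1<p<\infty$. The following are equivalent.
\begin{enumerate}
\item[(i)] $w_\kappa\in L^1_{\rm loc}(\R^N)$.
\item[(ii)] $\re\NN_V>0$ for every nonzero $V\in\mathcal V$.
\item[(iii)] For every $f\in\LL$, problem \eqref{e:pde} has a unique solution $u\in\WW$, and
\begin{equation}\label{e:mr}
 \|\partial_tu\|_{\LL}+\|\nabla^2u\|_{\LL}+\sum_{\alpha\in R_+}\|D_\alpha u\|_{\LL}\leq C\|f\|_{\LL},
\end{equation}
where $C$ depends only on $N$, $R_+$, $\kappa$ and $p$.
\item[(iv)] There is a constant $C$ such that $\|\partial_tu\|_{\LL}\leq C\|\partial_tu-\Delta_\kappa u\|_{\LL}$ for all $u\in C_c^\infty(\R^N\times(0,\infty))$.
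\end{enumerate}
\end{theorem}

Thus neither the root system, the invariance of $\kappa$, nor its positivity is needed. Condition (ii) holds whenever $\re\kappa\geq0$. In rank one it says $\re\kappa>-1/2$. For constant $\kappa$ on $A_{N-1}$ it says $\re\kappa>-1/N$. For $B_2$ with multiplicities $\kappa_1,\kappa_2$, it says that the real parts of $\kappa_1$, $\kappa_2$ and $\kappa_1+\kappa_2$ exceed $-1/2$.

In the invariant case, \cite{HLWW} calls $u$ a weak solution of \eqref{e:pde} if
\begin{equation}\label{e:weak}
 \int_0^\infty\!\!\int u\,(-\partial_t\varphi-\Delta_\kappa\varphi)\,d\mu_\kappa\,dt=\int_0^\infty\!\!\int f\varphi\,d\mu_\kappa\,dt,
 \qquad\varphi\in C_c^\infty(\R^N\times[0,\infty)).
\end{equation}
Uniqueness of weak solutions also extends to the whole range.

\begin{corollary}\label{c:weak}
In the invariant case, assume {\rm(i)} and let $f\in\LL$. The solution in Theorem~\ref{t:main} is the only function satisfying \eqref{e:weak} such that, for every $T<\infty$ and some $m=m(T)$,
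\begin{equation}\label{e:growth}
 \int_0^T\!\!\int|u|\,(1+|x|)^{-m}\,|w_\kappa|\,dx\,dt<\infty.
\end{equation}
If $\kappa\geq0$ and $p=2$, it is the Duhamel solution of \cite{HLWW}.
\end{corollary}

So even in the setting of \cite{HLWW}, estimate \eqref{e:mr} strengthens \eqref{e:old}. It bounds every Euclidean second derivative and every reflection term, in addition to the combination $\Delta_\kappa u$.

For general $R_+$ and $\kappa$ we have no heat kernel bounds at our disposal, the reflections may generate an infinite group, and $\Delta_\kappa$ need not be symmetric for $\mu_\kappa$. We argue by induction on the dimension of
$$
 W=\operatorname{span}R_+.
$$
Away from $W^\perp$, the operator differs from one of smaller rank by first-order terms. We can therefore solve \eqref{e:pde} up to an error that is H\"older continuous on the spheres of $W$. Apart from a small remainder, this error is a finite sum of polynomial modes. On each mode the equation becomes a Bessel heat equation of complex dimension, which can be solved because $\re\NN_W>0$. This proves existence. Uniqueness follows by deforming $\kappa$ to $0$.

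Induction over singular strata is a standard device for equations on corner domains \cite{Da}. The polynomial modes are Dunkl's $h$-harmonics \cite{D88}, whose algebraic construction needs no invariance. We follow \cite{HLWW} in viewing $\LL$ as a vector-valued BMO space, and \cite{DLWY,HLWW} in splitting the Duhamel integral at $\tau=\rho^2$.

The Hessian bound also identifies the initial values, for which \cite[Corollary~1.4]{HLWW} gives a sufficient condition in the setting of \eqref{e:old}. If $(1+|x|)^{-m}u_0\in L^1(\R^N)$ for some $m$, put
$$
 [u_0]_p^p=\sup_{B=B(c,\rho)}\frac1{|B|}\int_0^{\rho^2}\!\!\int_B|\sqrt t\,\nabla^3e^{t\Delta}u_0|^p\,dx\,dt.
$$
This Carleson condition involves only the classical heat semigroup. For $p=2$, the Carleson estimate of Fefferman and Stein \cite{FS} gives $[u_0]_2\leq C\|\nabla u_0\|_{\BMO}$.

\begin{corollary}\label{c:init}
Assume {\rm(i)}, let $f\in\LL$, and let $u_0$ be as above. The equation $\partial_tu-\Delta_\kappa u=f$ has a solution $u=u_0+\int_0^t\partial_su\,ds$ with $\partial_tu,\nabla^2u\in\LL$ if and only if $[u_0]_p<\infty$. This solution is unique, and
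$$
 \|\partial_tu\|_{\LL}+\|\nabla^2u\|_{\LL}\simeq\|f\|_{\LL}+[u_0]_p.
$$
\end{corollary}

Section~\ref{sec:2} collects the basic estimates and gives the counterexample outside the range (ii). Section~\ref{sec:3} proves Theorem~\ref{t:main}. Sections~\ref{sec:4} and \ref{sec:5} prove the two corollaries.

\section{The weight and BMO estimates}\label{sec:2}

\subsection{Averages and the weight}

Let $X=L^p(\R_+)$, with functions extended by zero to negative times. For a Banach-valued function $F$ on $\R^N$, put $\|F\|_*=\sup_B|B|^{-1}\int_B\|F-F_B\|$. For $B=B(c,\rho)$, $B'=B(c',\rho')$ and $1\leq q<\infty$, we have the standard inequalities
\begin{gather}
 \Big(\frac1{|B|}\int_B\|F-F_B\|^q\Big)^{1/q}\leq C_q\|F\|_*,\label{e:jn}\\
 \|F_B-F_{B'}\|\leq C\|F\|_*\log\frac{(\rho+\rho'+|c-c'|)^2}{\rho\rho'},\label{e:av}\\
 \rho\int_{(2B)^c}\frac{\|F(x)-F_{2B}\|}{|x-c|^{N+1}}\,dx\leq C\|F\|_*.\label{e:tail}
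\end{gather}
The first follows from the John--Nirenberg inequality for the scalar function $\|F-F_B\|$. The other two follow by repeated doubling of balls. If $\phi$ is Lipschitz and supported in $B_*=B(0,1)$, then
\begin{equation}\label{e:cut}
 \|\phi F\|_*\leq C_\phi(\|F\|_*+\|F_{B_*}\|).
\end{equation}
Indeed, on a ball of radius $\rho\leq1$ meeting $B_*$, use \eqref{e:av} and
$\|\phi F-\phi(c)F_B\|\leq C\|F-F_B\|+C\rho\|F_B\|$. On larger balls, use the $L^1$ norm of $\phi F$.

As in \cite[Lemma~2.2]{HLWW}, subtracting $f_{B_*}(t)$ shows that $\LL$ consists of the sums $F(x)(t)+a(t)$ with $F\in\BMO(\R^N;X)$ and $a\in L^1_{\rm loc}([0,\infty))$. By \eqref{e:jn}, $\|F+a\|_{\LL}\simeq\|F\|_*$. In particular, $\LL$ is a Banach space modulo functions of $t$.

\begin{lemma}\label{l:weight}
Conditions {\rm(i)} and {\rm(ii)} are equivalent. When they hold, $|w_\kappa|\in A_\infty$, and replacing $dx$ by $|w_\kappa|\,dx$ in the definition of $\LL$ gives the same space with an equivalent seminorm.
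\end{lemma}

\begin{proof}
We use induction on $\dim W$, the case $W=\{0\}$ being trivial. Regard $w_\kappa$ as a function on $W$. Near $z_0\in W\setminus\{0\}$, its modulus is comparable to that of the weight of $R_+\cap z_0^\perp$. The latter is homogeneous and invariant under translation by $z_0$, so it is integrable near $z_0$ exactly when it is locally integrable. Every $V\in\mathcal V\setminus\{W\}$ is orthogonal to some such $z_0$. By induction, $w_\kappa\in L^1_{\rm loc}(W\setminus\{0\})$ if and only if $\re\NN_V>0$ for all $V\neq\{0\},W$. In that case the integral of $|w_\kappa|$ over $\{z\in W:2^{-j}<|z|<2^{1-j}\}$ is a fixed positive multiple of $2^{-j\re\NN_W}$. This proves the equivalence.

Condition (ii) is open. Hence for some $s>1$ the weights of all the sets $R_+\cap V$ are in $L^s_{\rm loc}$. We claim that the ratio of the $L^s$ mean of $|w_\kappa|$ to its $L^1$ mean is bounded over all cubes. Otherwise, by homogeneity, it tends to infinity along translates $c_k+Q$ of the unit cube. Pass to a subsequence on which each $\langle\alpha,c_k\rangle$ converges or tends to $\pm\infty$. The vectors of the first kind form a set $R_+\cap V$ with $V\in\mathcal V$, and the projections of $c_k$ on $V$ converge to some $c$. For each remaining factor of $|w_\kappa|$, the quotient of its supremum and infimum on $c_k+Q$ tends to one. The ratio therefore tends to the finite ratio for the weight of $R_+\cap V$ on $c+Q$, a contradiction.

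This reverse H\"older inequality gives $|w_\kappa|\in A_\infty$. The measures $dx$ and $|w_\kappa|\,dx$ are thus doubling, and each has a reverse H\"older density with respect to the other. As in \cite{MW}, the last assertion follows from H\"older's inequality and \eqref{e:jn}, which holds for both measures.
\end{proof}

\subsection{The reflection terms}

Let $A_sx=x-(1-s)x_\alpha\alpha$ and $\delta_\alpha v=(v-v\circ\sigma_\alpha)/x_\alpha$. Integration along lines parallel to $\alpha$ gives, for $v\in W^{2,1}_{\rm loc}$ and almost every $x$,
\begin{equation}\label{e:seg}
 \delta_\alpha v(x)=\int_{-1}^1(\partial_\alpha v)(A_sx)\,ds,\qquad
 D_\alpha v(x)=\int_{-1}^1(1+s)(\partial_\alpha^2v)(A_sx)\,ds.
\end{equation}
In particular, $\Delta_\kappa$ maps homogeneous polynomials of degree $k$ to homogeneous polynomials of degree $k-2$. Expanding \eqref{e:lap} gives the product rule
\begin{equation}\label{e:prod}
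 \Delta_\kappa(\phi v)=\phi\Delta_\kappa v+v\Delta_\kappa\phi+2\nabla\phi\cdot\nabla v+\sum_{\alpha\in R_+}\kappa(\alpha)\,\delta_\alpha\phi\,\delta_\alpha v.
\end{equation}
For $V\in\mathcal V$, let $\Delta_{\kappa,V}=\Delta+\sum_{\alpha\in R_+\cap V}\kappa(\alpha)D_\alpha$. This operator commutes with translations by $V^\perp$. If $V\ne\{0\}$ and $x=z+y$ with $z\in V$, $y\in V^\perp$, then
\begin{equation}\label{e:rad}
 \Delta_{\kappa,V}\bigl(g(|z|,y)\bigr)=(\mathcal B_{\NN_V}g+\Delta_yg)(|z|,y),\qquad
 \mathcal B_n=\partial_r^2+\frac{n-1}r\partial_r.
\end{equation}

\begin{lemma}\label{l:D}
If $u\in L^1_{\rm loc}(\R^N\times[0,\infty))$ and $\nabla^2u\in\LL$, then $D_\alpha u\in\LL$ and $\|D_\alpha u\|_{\LL}\leq C\|\nabla^2u\|_{\LL}$. Also, $\|D_\alpha v\|_{L^p(B_*;X)}\leq C\|\nabla^2v\|_{L^p(B_*;X)}$ for $v\in W^{2,p}(B_*;X)$.
\end{lemma}

\begin{proof}
For $0<|s|\leq1$, the map $A_s$ has Jacobian of modulus $|s|$ and sends $B=B(c,\rho)$ into $B'=B(A_sc,\rho)$. Hence
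$$
 \|F\circ A_s-a\|_{L^p(B;X)}\leq|s|^{-1/p}\|F-a\|_{L^p(B';X)}
$$
for every function $a$ of $t$. Apply this in \eqref{e:seg}, with $a=F_{B'}$ for the first assertion and $a=0$ for the second. The factor $|s|^{-1/p}$ is integrable because $p>1$.
\end{proof}

\subsection{The classical heat equation}

Call a function on $\R^N\times\R$ \emph{tempered} if it vanishes for $t<0$ and satisfies \eqref{e:growth} with $\kappa=0$. Elements of $\LL$ and $\WW$ are tempered, by \eqref{e:tail}. For tempered $f$, it is classical that the Duhamel integral is the only tempered distributional solution of $\partial_tu-\Delta u=f$ on $\R^N\times\R$. The following version of the result of \cite{DLWY} starts our induction.

\begin{proposition}\label{p:cl}
If $f\in\LL$, the tempered solution of $\partial_tu-\Delta u=f$ belongs to $\WW$, and $\|u\|_{\WW}\simeq\|f\|_{\LL}$. Consequently, $\WW$ is a Banach space modulo functions of $t$.
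\end{proposition}

\begin{proof}
Fix $B=B(c,\rho)$ and write $f=f_{2B}(t)+f_1+f_2$, where $f_1=(f-f_{2B})\mathbf1_{2B}$. The first term contributes a function of $t$ to $u$. Let $u_1,u_2$ be the Duhamel integrals of $f_1,f_2$. The parabolic $L^p$ estimate \cite[Chapter~IV, \S3]{LSU} gives
$$
 \|\nabla^2u_1\|_{L^p(\R^N\times\R_+)}\leq C\|f_1\|_{L^p(\R^N\times\R_+)}\leq C|B|^{1/p}\|f\|_{\LL}.
$$
On $B$, the function $u_2$ is smooth with values in $L^p(0,T)$ for each $T$. The Gauss kernel satisfies $\int_0^\infty|\nabla^3h_\tau(x)|\,d\tau\leq C|x|^{-N-1}$. By Minkowski's inequality and \eqref{e:tail},
$$
 \|\nabla^3u_2(x,\cdot)\|_X\leq C\rho^{-1}\|f\|_{\LL},\qquad x\in B.
$$
These two estimates bound the oscillation of $\nabla^2u$ on $B$. The equation then bounds $\partial_tu$ and gives the reverse inequality.
\end{proof}

\subsection{Failure outside the range}

\begin{proposition}\label{p:fail}
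If $\re\NN_V\leq0$ for some nonzero $V\in\mathcal V$, then {\rm(iv)} is false.
\end{proposition}

\begin{proof}
Assume (iv). Apply it to $e^{it}\eta(t/M)\varphi(x)$, where $0\ne\eta\in C_c^\infty(0,\infty)$, divide by $M^{1/p}$, and let $M\to\infty$. This gives
\begin{equation}\label{e:res}
 \|\varphi\|_*\leq C\|(i-\Delta_\kappa)\varphi\|_*,\qquad\varphi\in C_c^\infty(\R^N).
\end{equation}
Choose $y_0\in V^\perp$ with $\langle\alpha,y_0\rangle\ne0$ for all $\alpha\in R_+\setminus V$. For these $\alpha$, we have $\|D_\alpha(\varphi(\cdot-My_0))\|_\infty=O(1/M)$. Thus \eqref{e:res} also holds for $\Delta_{\kappa,V}$.

Put $n=\NN_V$ and write $x=z+y$ as in \eqref{e:rad}. Take $\varphi=\zeta(y/M)g(|z|)$, where $g\in C_c^\infty([0,\infty))$ is constant near $0$, and $\zeta\in C_c^\infty(V^\perp;[0,1])$ equals $1$ near $0$. With $h=(i-\mathcal B_n)g$,
$$
 (i-\Delta_{\kappa,V})\varphi=\zeta(y/M)h(|z|)+O(M^{-2}).
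$$
On balls of radius at most $\sqrt M$, the factor $\zeta(y/M)$ varies by $O(M^{-1/2})$. On larger balls, the mean of $|h(|z|)|$ is $O(M^{-1/2})$. Letting $M\to\infty$, we obtain
\begin{equation}\label{e:res2}
 \|g(|z|)\|_*\leq C\|((i-\mathcal B_n)g)(|z|)\|_*.
\end{equation}
By a cutoff, compact support may be replaced here by exponential decay of $g$ and $g'$.

Let $\nu=1-n/2$, so that $\re\nu\geq1$, and let $v(r)=r^\nu K_\nu(e^{i\pi/4}r)$, where $K_\nu$ is the Macdonald function. We use its standard properties \cite[\S\S10.25--10.31]{DLMF}. We have $\mathcal B_nv=iv$, both $v$ and $v'$ decay exponentially, and $v$ has a finite limit $v(0)$. Moreover,
$$
 \frac{v'(r)}r=-e^{i\pi/4}r^{\nu-1}K_{\nu-1}(e^{i\pi/4}r)=a\log r+O(1)\qquad(r\to0),
$$
where $a=0$ unless $\nu=1$. Choose a smooth function $\chi$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$, and set
$$
 g_M(r)=-\int_r^\infty\chi\Big(\frac{\log s}M\Big)v'(s)\,ds.
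$$
Then $g_M$ is constant near $0$, equals $v$ for $r\geq e^{-M}$, and tends to $v$ uniformly. With $\ell=M^{-1}\log r$,
$$
 (i-\mathcal B_n)g_M=i\bigl(g_M-\chi(\ell)v\bigr)-\frac{\chi'(\ell)}M\frac{v'}r
 =iv(0)(1-\chi(\ell))-a\ell\chi'(\ell)+o(1),
$$
uniformly in $r$. The main term is a fixed Lipschitz function of $\ell$. Since $\log|z|\in\BMO(\R^N)$, its BMO seminorm is $O(1/M)$. For $g=g_M$, the right side of \eqref{e:res2} therefore tends to zero, while the left side tends to $\|v(|z|)\|_*>0$. This is a contradiction.
\end{proof}

\section{Maximal regularity and the Cauchy problem}\label{sec:3}

In this section $W\neq\{0\}$ and $n=\NN_W$. We write $x=z+y$ with $z\in W$ and $y\in W^\perp$, and $z=r\theta$ with $r=|z|$ and $\theta$ in the unit sphere $S$ of $W$. If $W=\R^N$, the variable $y$ is absent.

\subsection{Separation of variables}

A \emph{harmonic} of degree $k$ is a homogeneous polynomial $Y(z)$ of degree $k$ with $\Delta_\kappa Y=0$. By \eqref{e:prod}, \eqref{e:rad} and Euler's identity,
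\begin{equation}\label{e:sep}
 \Delta_\kappa\bigl(Y(z)g(r,y)\bigr)=Y(z)(\mathcal B_{n+2k}+\Delta_y)g(r,y).
\end{equation}

\begin{lemma}\label{l:harm}
If $\re n>0$, every polynomial on $W$ agrees on $S$ with a finite sum of harmonics.
\end{lemma}

\begin{proof}
We show by induction on $m$ that a homogeneous polynomial $P$ of degree $m$ is a sum of terms $r^{2j}Y_k$, where $2j+k=m$ and $Y_k$ is a harmonic of degree $k$. This is clear for $m\leq1$. By \eqref{e:sep},
$$
 \Delta_\kappa(r^{2j+2}Y_k)=(2j+2)(2j+2k+n)r^{2j}Y_k,
$$
and the coefficient is nonzero. Expand $\Delta_\kappa P$ by the induction hypothesis. We can then subtract from $P$ a combination of the terms $r^{2j+2}Y_k$ so that the difference is a harmonic.
\end{proof}

\begin{proposition}\label{p:mode}
Let $\re n>0$, let $Y$ be a harmonic of degree $k$, and let $g:(0,\infty)\times W^\perp\to X$ be continuous. Assume either that $\|g\|_X\leq1$ everywhere, or that $Y=1$ and
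\begin{equation}\label{e:log}
 \|g(r,y)-g(s,y')\|_X\leq\log\frac{(r+s+|y-y'|)^2}{rs}.
\end{equation}
Then \eqref{e:pde} with $f=Y(\theta)g(r,y)$ has a solution $u\in\WW$ with $\|u\|_{\WW}\leq C_Y$.
\end{proposition}

\begin{proof}
First, $\|f\|_{\LL}\leq C$. This is clear if $g$ is bounded. Under \eqref{e:log}, on the ball $B(z_0+y_0,\rho)$ we have $\|f(x)-g(|z_0|+\rho,y_0)\|_X\leq C\log(2+\rho/|z|)$, and the right side has bounded mean.

\smallskip
\emph{Step 1: the Bessel kernel.} Put $\nu=n/2+k-1$, so that $\re\nu>-1$, and define
$$
 q_\tau(r,s)=\frac{(rs)^{-\nu}}{2\tau}e^{-(r^2+s^2)/(4\tau)}I_\nu\Big(\frac{rs}{2\tau}\Big),\qquad
 \mathcal K_\tau(z,s)=Y(z)q_\tau(|z|,s)s^{n+k-1}.
$$
Recall from \cite[(10.25.2), (10.40.1)]{DLMF} that
$$
 J(\xi):=\xi^{-\nu}I_\nu(\xi)=\sum_{m\geq0}\frac{2^{-2m-\nu}\xi^{2m}}{m!\,\Gamma(m+\nu+1)},\qquad
 I_\nu(\xi)\sim\frac{e^\xi}{\sqrt{2\pi\xi}}\quad(|\xi|\to\infty,\ |\arg\xi|\leq\tfrac\pi4).
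$$
Thus $\mathcal K_\tau$ is smooth in $z$, and $\mathcal K_\tau(z,s)=\tau^{-1/2}\mathcal K_1(z/\sqrt\tau,s/\sqrt\tau)$. Bessel's equation gives $\partial_\tau q_\tau=\mathcal B_{n+2k}q_\tau$ in the variable $r$. When $Y=1$, termwise integration of the series gives $\int_0^\infty\mathcal K_\tau(z,s)\,ds=1$. We claim that for every $j\geq0$,
\begin{equation}\label{e:ker}
 |\nabla_z^j\mathcal K_1(z,s)|\leq C_j\bigl(1+s^{\re n-1}\mathbf1_{(0,1)}(s)\bigr)e^{-(r-s)^2/8}.
\end{equation}

For $r\leq1$, the series shows that the $z$-derivatives of $J(|z|s/2)$ are $O(e^{Cs})$, and \eqref{e:ker} follows. For $r\geq1$, write $q_1=2^{-\nu-1}e^{-(r-s)^2/4}b(rs/2)$, where $b(\xi)=e^{-\xi}J(\xi)$. The asymptotic formula and Cauchy's estimates give $|b^{(j)}(\xi)|\leq C_j(1+\xi)^{-\re\nu-1/2-j}$ for $\xi\geq0$. Since $s\leq1+rs$,
$$
 |\nabla_z^j\mathcal K_1(z,s)|\leq C_j\frac{r^ks^{\re n+k-1}}{(1+rs)^{k+(\re n-1)/2}}(1+|r-s|)^je^{-(r-s)^2/4}.
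$$
If $s\geq1$, the fraction is comparable to $(s/r)^{(\re n-1)/2}$, and $\max(s/r,r/s)\leq1+|r-s|$. If $s<1$, it is at most $Cs^{\re n-1}r^C$, and $r\leq1+|r-s|$. This proves \eqref{e:ker}.

\smallskip
\emph{Step 2: the heat extension.} With $h_\tau$ the Gauss kernel of $W^\perp$, let
$$
 E_\tau(x)=\int_0^\infty\int_{W^\perp}\mathcal K_\tau(z,s)h_\tau(y-y')g(s,y')\,dy'\,ds.
$$
By \eqref{e:ker} and $\re n>0$, this is a smooth $X$-valued function of $(x,\tau)$. By \eqref{e:sep}, $\partial_\tau E_\tau=\Delta_\kappa E_\tau$. Moreover,
\begin{equation}\label{e:E}
 \|\nabla^jE_\tau(x)\|_X\leq C_j\tau^{-j/2}\quad(j\geq1),\qquad
 \|E_\tau(x)-f(x)\|_X\leq C\log\Big(2+\frac{\sqrt\tau}{r}\Big).
\end{equation}
The hypotheses on $g$ are dilation invariant, so it suffices to check this for $\tau=1$. For bounded $g$ it follows at once from \eqref{e:ker}. In the other case, fix $x$. The kernel has integral one, so we may subtract the constant $g(r+1,y)$ from $g$. By \eqref{e:log},
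$$
 \|g(s,y')-g(r+1,y)\|_X\leq C\log\bigl(2+|r-s|+|y-y'|+s^{-1}\bigr).
$$
The integral of this bound against \eqref{e:ker} and $e^{-|y-y'|^2/8}$ is bounded uniformly in $x$. Together with the case $(s,y')=(r,y)$, this proves \eqref{e:E}.

For fixed $z\ne0$ and $\xi\in\R$, the asymptotic formula for $I_\nu$ gives
$$
 \sqrt\tau\,\mathcal K_\tau(z,r+\sqrt\tau\xi)\to Y(\theta)(4\pi)^{-1/2}e^{-\xi^2/4}\qquad(\tau\to0).
$$
By \eqref{e:ker}, the contribution of $s<r/2$ to $E_\tau(x)$ tends to zero, and dominated convergence applies to the rest. Hence $E_\tau(x)\to f(x)$ for $z\neq0$. By \eqref{e:E}, the convergence also holds in $L^1_{\rm loc}(\R^N;X)$.

\smallskip
\emph{Step 3: the Duhamel integral.} Let $U_\tau(x,t)=E_\tau(x)(t-\tau)$ and
$$
 u=\int_0^\infty U_\tau\,d\tau,\qquad F_\alpha=\int_0^\infty D_\alpha U_\tau\,d\tau.
$$
Only $\tau<T$ contributes when $t<T$. From \eqref{e:lap}, \eqref{e:seg} and \eqref{e:E},
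\begin{gather*}
 \|D_\alpha U_\tau(x)\|_X\leq C\min\bigl(\tau^{-1},\tau^{-1/2}|x_\alpha|^{-1}\bigr)\leq C\tau^{-3/4}|x_\alpha|^{-1/2},\\
 \|\nabla D_\alpha U_\tau(x)\|_X\leq C\tau^{-3/2}.
\end{gather*}
Therefore the integrals of $U_\tau$, $\nabla U_\tau$ and $D_\alpha U_\tau$ converge in $L^1_{\rm loc}(\R^N;L^p(0,T))$, the function $u$ is tempered, and $F_\alpha=D_\alpha u$. The mean of $|x_\alpha|^{-1/2}$ on any ball of radius $\rho$ is at most $C\rho^{-1/2}$. So the mean oscillation of $F_\alpha$ on that ball, with values in $L^p(0,T)$, is at most
$$
 C\int_0^{\rho^2}\tau^{-3/4}\rho^{-1/2}\,d\tau+C\int_{\rho^2}^\infty\rho\,\tau^{-3/2}\,d\tau\leq C.
$$
Using \eqref{e:jn} and letting $T\to\infty$, we get $\|F_\alpha\|_{\LL}\leq C$.

Finally, $(\partial_t+\partial_\tau)U_\tau=\Delta_\kappa U_\tau$ in distributions. Integrate over $\tau>\varepsilon$ and let $\varepsilon\to0$. Since $U_\varepsilon\to f$ in $L^1_{\rm loc}$,
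$$
 \partial_tu-\Delta u=f+\sum_{\alpha\in R_+}\kappa(\alpha)F_\alpha\quad\text{on }\R^N\times\R.
$$
Proposition~\ref{p:cl} gives $u\in\WW$ and $\|u\|_{\WW}\leq C$. As $F_\alpha=D_\alpha u$, the function $u$ solves \eqref{e:pde}.
\end{proof}

\subsection{Reduction to smaller rank}

\begin{proposition}\label{p:patch}
Suppose that {\rm(iii)} holds for each operator $\Delta_{\kappa,V}$ with $V\in\mathcal V\setminus\{W\}$. Let $f\in\BMO(\R^N;X)$ and $\|f\|_{\LL}\leq1$. Then there is $u\in\WW$ with $\|u\|_{\WW}\leq C$ and
$$
 \partial_tu-\Delta_\kappa u=f-g_0(r,y)+e.
$$
Here $g_0$ and $e$ are continuous $X$-valued functions for $r>0$, the function $g_0/C$ satisfies \eqref{e:log}, and
\begin{equation}\label{e:err}
 \|e(r\theta+y)\|_X\leq C,\qquad\|e(r\theta+y)-e(r\omega+y)\|_X\leq C|\theta-\omega|^{1/2}\qquad(\theta,\omega\in S).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a partition of unity.} Below, $V$ ranges over $\mathcal V\setminus\{W\}$. The open sets
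$$
 \{\theta\in S:\theta_\alpha\neq0\text{ for all }\alpha\in R_+\setminus V\}
$$
cover $S$, since $\theta$ belongs to the one with $V=\operatorname{span}(R_+\cap\theta^\perp)$. Let $(\chi_V)$ be a smooth partition of unity subordinate to this cover.

Choose $\psi\in C_c^\infty((1/8,1/2))$ with $\sum_{l\in\mathbb Z}\psi(2^{-l}r)=1$ for $r>0$. Choose also a lattice $\Lambda\subset W^\perp$ and $\zeta\in C_c^\infty(\{|y|<1/2\})$ whose $\Lambda$-translates sum to one. For $j=(l,\lambda)\in\mathbb Z\times\Lambda$, put $\rho_j=2^l$, $y_j=2^l\lambda$, $B_j=B(y_j,\rho_j)$ and
$$
 \psi_j=\psi\Big(\frac r{\rho_j}\Big)\zeta\Big(\frac{y-y_j}{\rho_j}\Big),\qquad
 \Omega_j=\Big\{\frac{\rho_j}8\leq r\leq\frac{\rho_j}2,\ |y-y_j|\leq\frac{\rho_j}2\Big\}\subset B_j.
$$
The sets $\Omega_j$ have bounded overlap, satisfy $|\Omega_j|\simeq|B_j|$, and are invariant under every $\sigma_\alpha$.

Let $u_V\in\WW$ solve $(\partial_t-\Delta_{\kappa,V})u_V=f$, so that $\|u_V\|_{\WW}\leq C$. Let $P_j$ be the orthogonal projection of $L^2(B_j)$ onto the polynomials of degree at most two, applied at each time. Define
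$$
 u_{j,V}=\psi_j\,\chi_V(\theta)\,(u_V-P_ju_V).
$$

\smallskip
\emph{Step 2: one term.} We claim that if $F$ is $\partial_tu_{j,V}$ or $\nabla^2u_{j,V}$, then
\begin{equation}\label{e:piece}
 \operatorname{supp}F\subset\Omega_j,\qquad\|F\|_*\leq C,\qquad\|F\|_{L^1(\R^N;X)}\leq C|B_j|.
\end{equation}
We also claim that
\begin{equation}\label{e:local}
 (\partial_t-\Delta_\kappa)u_{j,V}=\psi_j\chi_V(f-f_{B_j})+e_{j,V},
\end{equation}
where $e_{j,V}$ is supported in $\Omega_j$ and
$$
 \|e_{j,V}(x)\|_X\leq C,\qquad\|e_{j,V}(x)-e_{j,V}(x')\|_X\leq C(|x-x'|/\rho_j)^{1/2}.
$$
Replace $f$ by $\rho_j^{2/p}f(y_j+\rho_jx,\rho_j^2t)$ and $u_V$ by $\rho_j^{2/p-2}u_V(y_j+\rho_jx,\rho_j^2t)$. This preserves the equation, the seminorms and the claims. We may thus assume $B_j=B_*$. Then $\phi=\psi_j\chi_V$ is one of finitely many fixed test functions.

Put $v=u_V-P_ju_V$. Subtract from $u_V$ the quadratic polynomial whose derivatives of order at most two have the same averages on $B_*$. By Poincar\'e's inequality and \eqref{e:jn}, the difference is bounded in $W^{2,q}(B_*;X)$ for each $q<\infty$. Applying $I-P_j$ shows that the same holds for $v$. Morrey's inequality with $q=2N$ gives
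\begin{equation}\label{e:morrey}
 \|v\|_{C^{1,1/2}(B_*;X)}\leq C.
\end{equation}
Also,
\begin{equation}\label{e:dt}
 \partial_tv=(I-P_j)\bigl(\partial_tu_V-(\partial_tu_V)_{B_*}\bigr).
\end{equation}
Consequently $\partial_t(\phi v)$ and $\nabla^2(\phi v)$ both have the form $\phi H$ plus a bounded function, where $\|H\|_*+\|H_{B_*}\|_X\leq C$. Now \eqref{e:cut} proves \eqref{e:piece}.

Next, $(\partial_t-\Delta_{\kappa,V})v=f-f_{B_*}+Q$, where $Q(\cdot,t)$ is a polynomial of degree at most two. The left side is bounded in $L^p(B_*;X)$ by \eqref{e:dt} and Lemma~\ref{l:D}, and so is $f-f_{B_*}$. Hence the coefficients of $Q$ are bounded in $X$. By \eqref{e:prod}, identity \eqref{e:local} holds with
$$
 e_{j,V}=\phi Q-\sum_{\alpha\in R_+\setminus V}\kappa(\alpha)\phi D_\alpha v-v\Delta_\kappa\phi-2\nabla\phi\cdot\nabla v-\sum_{\alpha\in R_+}\kappa(\alpha)\delta_\alpha\phi\,\delta_\alpha v.
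$$
All terms are supported in $\Omega_j$, since this set is reflection invariant. For $\alpha\notin V$, the function $x_\alpha$ does not vanish on $\operatorname{supp}\phi$, so \eqref{e:lap} and \eqref{e:morrey} bound $\phi D_\alpha v$ in $C^{1/2}(B_*;X)$. By \eqref{e:seg}, $\Delta_\kappa\phi$ and $\delta_\alpha\phi$ are smooth, and $\delta_\alpha v$ is bounded in $C^{1/2}(B_*;X)$. This proves the claims.

\smallskip
\emph{Step 3: summation.} Fix $B=B(z_0+y_0,\rho)$ and consider the indices $j$ for which $\Omega_j$ meets $B$. If $\rho_j>32\rho$, then $\rho_j/16\leq|z_0|\leq\rho_j$ and $|y_0-y_j|\leq\rho_j$. There are at most $C$ such indices. For the others, $\Omega_j\subset CB$, so their volumes $|B_j|$ sum to at most $C|B|$.

It follows that $u=\sum_{j,V}u_{j,V}$ converges in $L^1_{\rm loc}(\R^N;X)$, together with its time derivative and its spatial derivatives of order at most two. Use the BMO bound in \eqref{e:piece} for the first group of indices and the $L^1$ bound for the second. This gives $u\in\WW$ and $\|u\|_{\WW}\leq C$.

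The sum is locally finite for $r>0$. Summing \eqref{e:local} gives the required identity with
$$
 g_0=\sum_j\psi_jf_{B_j},\qquad e=\sum_{j,V}e_{j,V}.
$$
The points $r\theta+y$ and $r\omega+y$ lie in the same sets $\Omega_j$, so bounded overlap gives \eqref{e:err}. By \eqref{e:av}, $\|g_0(r,y)-f_{B(y,r)}\|_X\leq C$. Another application of \eqref{e:av} gives \eqref{e:log} for $g_0/C$.
\end{proof}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Lemma~\ref{l:weight} gives (i)$\Leftrightarrow$(ii), and Proposition~\ref{p:fail} gives (iv)$\Rightarrow$(ii). Since $C_c^\infty(\R^N\times(0,\infty))\subset\WW$, (iii) implies (iv).

We prove (ii)$\Rightarrow$(iii), for all $R_+$ and $\kappa$, by induction on $\dim W$. The case $W=\{0\}$ is Proposition~\ref{p:cl}. Let $W\ne\{0\}$. Condition (ii) passes to each set $R_+\cap V$, so Proposition~\ref{p:patch} applies. We regard $\WW$ and $\LL$ as Banach spaces modulo functions of $t$. By Lemma~\ref{l:D}, the operator $\partial_t-\Delta_\kappa:\WW\to\LL$ is bounded. We first show that it is onto.

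Let $\|f\|_{\LL}\leq1$. After subtracting $f_{B_*}(t)$, take $u,g_0,e$ from Proposition~\ref{p:patch}. Define
$$
 e_m(r\theta+y)=c_m\int_S(1+\langle\theta,\omega\rangle)^me(r\omega+y)\,d\omega,
$$
where $c_m$ makes the kernel have integral one. If $\dim W=1$, then $d\omega$ is counting measure and $e_m=e$. The kernels form an approximate identity on $S$. By \eqref{e:err}, we can fix $m$, independently of $f$, so that $\|e(x)-e_m(x)\|_X\leq1/4$ whenever $z\ne0$. Then $\|e-e_m\|_{\LL}\leq1/2$.

Expand the kernel in monomials in $\theta$ and apply Lemma~\ref{l:harm}. This writes $e_m$ as a finite sum $\sum_iY_i(\theta)g_i(r,y)$. The harmonics $Y_i$ are independent of $f$, and the $g_i$ are continuous with $\|g_i\|_X\leq C$. Since $\re\NN_W>0$, Proposition~\ref{p:mode} provides solutions $u'$ and $u''$ with forces $g_0$ and $e_m$. Thus $\tilde u=u+u'-u''$ satisfies
$$
 \|\tilde u\|_{\WW}\leq C,\qquad\|(\partial_t-\Delta_\kappa)\tilde u-f\|_{\LL}=\|e-e_m\|_{\LL}\leq\tfrac12.
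$$
Iterating and summing a geometric series proves surjectivity.

For $0\leq\lambda\leq1$, let $L_\lambda=\partial_t-\Delta_{\lambda\kappa}$. The dimension attached to $V$ and $\lambda\kappa$ is $(1-\lambda)\dim V+\lambda\NN_V$, so $\lambda\kappa$ satisfies (ii). Hence every $L_\lambda$ is onto, and every adjoint $L_\lambda^*$ is bounded below. The lower bound is uniform in $\lambda$, by norm continuity and compactness of $[0,1]$. The operator $L_0^*$ is invertible by Proposition~\ref{p:cl}. The method of continuity \cite[Theorem~5.2]{GT} states that, along a segment of operators with a uniform lower bound, surjectivity passes from one endpoint to the other. Therefore $L_1^*$ is invertible, and so is $L_1$.

It remains to restore the functions of $t$. A term $a(t)$ in the force is matched by adding $\int_0^ta(s)\,ds$ to the solution. A solution in $\WW$ with zero force depends only on $t$, so it has $\partial_tu=0$ and vanishes. Finally, \eqref{e:mr} follows from the boundedness of $L_1^{-1}$ and Lemma~\ref{l:D}.
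\end{proof}

\section{Weak solutions in the invariant case}\label{sec:4}

In the invariant case, the Dunkl operators $T_j=\partial_j+\sum_{\alpha\in R_+}\kappa(\alpha)\alpha_j\delta_\alpha$ commute and satisfy $\sum_jT_j^2=\Delta_\kappa$, for every complex $\kappa$. When $\kappa\geq0$,
\begin{equation}\label{e:sym}
 \int(\Delta_\kappa v)\phi\,d\mu_\kappa=\int v\,\Delta_\kappa\phi\,d\mu_\kappa,\qquad v\in C^\infty(\R^N),\quad\phi\in C_c^\infty(\R^N).
\end{equation}
For these facts, see \cite{D89} and \cite[Section~2]{Ro}.

\begin{proof}[Proof of Corollary~\ref{c:weak}]
The invariant multiplicities satisfying (ii) form a convex open set, on which both sides of \eqref{e:sym} are holomorphic. Hence \eqref{e:sym} holds on this whole set. Now $w_\kappa\in L^s_{\rm loc}$ for some $s>1$, and $\Delta_\kappa:W^{2,q}_{\rm loc}\to L^q_{\rm loc}$ is continuous for $q>1$, by the proof of Lemma~\ref{l:D}. Mollification therefore extends \eqref{e:sym} to $v\in W^{2,q}_{\rm loc}$ with $q=s/(s-1)$.

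Let $u\in\WW$ solve \eqref{e:pde}. By Lemma~\ref{l:weight} and \eqref{e:av}, $\partial_tu$ satisfies \eqref{e:growth}, and hence so does $u$. For $\eta\in C_c^\infty([0,\infty))$, the function $v=\int u\eta\,dt$ has its Hessian in BMO, so \eqref{e:sym} applies to it. This proves \eqref{e:weak} for $\varphi=\eta(t)\phi(x)$, and by density for all test functions. If $\kappa\geq0$ and $p=2$, then $u\in C([0,\infty);L^2_{\rm loc}(\mu_\kappa))$ and $\Delta_\kappa u\in\mathbb L^2$. By \cite[Theorem~1.1]{HLWW}, it is the Duhamel solution.

For uniqueness, let $v$ satisfy \eqref{e:growth} and \eqref{e:weak} with $f=0$. Put
$$
 \NN=N+2\sum_{\alpha\in R_+}\kappa(\alpha),\qquad\Phi_\tau^\beta=T^\beta\bigl(\tau^{-\NN/2}e^{-|x|^2/(4\tau)}\bigr).
$$
On radial functions $\Delta_\kappa=\mathcal B_{\NN}$. Since the $T_j$ commute, $\partial_\tau\Phi_\tau^\beta=\Delta_\kappa\Phi_\tau^\beta$. For a polynomial $P$,
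$$
 T_j(P\Phi^0_\tau)=\Big(T_jP-\frac{x_j}{2\tau}P\Big)\Phi^0_\tau.
$$
Thus $\Phi^\beta_\tau/\Phi^0_\tau$ is a polynomial with leading term $(-x/(2\tau))^\beta$, and these quotients span all polynomials.

Fix $a>0$. Test the equation with $\eta(t)\zeta(x/M)\Phi^\beta_{a-t}(x)$, where $\eta\in C_c^\infty([0,a))$ and $\zeta$ is a radial cutoff equal to $1$ near $0$. By \eqref{e:prod}, \eqref{e:growth} and Gaussian decay, we may let $M\to\infty$. We obtain
$$
 \int_0^a\eta'(t)\int v(\cdot,t)\Phi^\beta_{a-t}\,d\mu_\kappa\,dt=0.
$$
Since $\eta(0)$ is unrestricted, the inner integral vanishes for almost every $t<a$ and all $\beta$. For almost every such $t$, the function $v(\cdot,t)\Phi^0_{a-t}w_\kappa$ has an entire Fourier transform, and all its moments vanish. Hence $v=0$.
\end{proof}

\section{Nonzero initial values}\label{sec:5}

\begin{proof}[Proof of Corollary~\ref{c:init}]
Suppose that $[u_0]_p<\infty$, and let $H=\nabla^2e^{t\Delta}u_0$. Interior estimates for the caloric function $\nabla H$, together with $\partial_tH=\Delta H$, give
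$$
 |\nabla H(x,t)|^p+|\sqrt t\,\partial_tH(x,t)|^p\leq Ct^{-1-N/2}\int_{t/2}^t\int_{B(x,\sqrt t)}|\nabla H|^p.
$$
By the definition of $[u_0]_p$ and Fubini's theorem, for $B=B(c,\rho)$,
$$
 |\nabla H(x,t)|\leq Ct^{-1/2-1/p}[u_0]_p,\qquad\int_0^{\rho^2}\!\!\int_B|t\,\partial_tH|^p\,dx\,dt\leq C|B|\,[u_0]_p^p.
$$
The first bound controls the part $t>\rho^2$ of \eqref{e:norm} for $H$. It also shows that $H(\cdot,\rho^2)$ varies on $B$ by at most $C\rho^{-2/p}[u_0]_p$. For the remaining part, combine this with the second bound and Hardy's inequality
$$
 \int_0^{\rho^2}|H(x,t)-H(x,\rho^2)|^p\,dt\leq p^p\int_0^{\rho^2}|t\,\partial_tH(x,t)|^p\,dt.
$$
We conclude that $H\in\LL$ and $\|H\|_{\LL}\leq C[u_0]_p$. The same holds for $\partial_te^{t\Delta}u_0=\operatorname{tr}H$. By Lemma~\ref{l:D}, Theorem~\ref{t:main} applies to the force $f+\sum_\alpha\kappa(\alpha)D_\alpha e^{t\Delta}u_0$. Adding the resulting solution to $e^{t\Delta}u_0$ proves existence and the upper bound. Two solutions differ by an element of $\WW$, so they coincide.

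Conversely, let $u$ be a solution as in the statement. Lemma~\ref{l:D} bounds $\|f\|_{\LL}$ by a multiple of $\|\partial_tu\|_{\LL}+\|\nabla^2u\|_{\LL}$. For the initial value, write
$$
 \sqrt t\,\nabla^3e^{t\Delta}u_0=\sqrt t\,\nabla e^{t\Delta}\bigl(\nabla^2u(\cdot,t)\bigr)-t^{3/2}\nabla^3e^{t\Delta}\Big(\frac1t\int_0^t\partial_su\,ds\Big).
$$
The components of both terms have the form $\psi_t*F(\cdot,t)$, where $\psi_t=t^{-N/2}\psi(\cdot/\sqrt t)$ and $\psi$ is a Schwartz function of integral zero. After discarding functions of $t$ and using Hardy's inequality, we have $F\in\BMO(\R^N;X)$ and $\|F\|_*\leq C(\|\partial_tu\|_{\LL}+\|\nabla^2u\|_{\LL})$.

Split $F-F_{2B}$ into its parts on $2B$ and on $(2B)^c$. Apply Young's inequality to the first part. For the second, use Minkowski's inequality, \eqref{e:tail} and the bound $|\psi_t(x-x')|\leq C\rho|x'-c|^{-N-1}$, valid for $x\in B$, $x'\notin2B$ and $t<\rho^2$. This gives
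$$
 \int_0^{\rho^2}\!\!\int_B|\psi_t*F(\cdot,t)|^p\,dx\,dt\leq C|B|\,\|F\|_*^p.
$$
Hence $[u_0]_p\leq C(\|\partial_tu\|_{\LL}+\|\nabla^2u\|_{\LL})$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} J.~J. Betancor and M. de Le\'on-Contreras, \emph{Parabolic equations involving Bessel operators and singular integrals}, arXiv:1702.04994.

\bibitem{Da} M. Dauge, \emph{Elliptic Boundary Value Problems on Corner Domains}, Lecture Notes in Math. 1341, Springer, 1988.

\bibitem{DK} L. Deleaval and C. Kriegler, \emph{Dunkl spectral multipliers with values in UMD lattices}, J. Funct. Anal. \textbf{272} (2017), 2132--2175.

\bibitem{D88} C.~F. Dunkl, \emph{Reflection groups and orthogonal polynomials on the sphere}, Math. Z. \textbf{197} (1988), 33--60.

\bibitem{D89} C.~F. Dunkl, \emph{Differential-difference operators associated to reflection groups}, Trans. Amer. Math. Soc. \textbf{311} (1989), 167--183.

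\bibitem{DLWY} X.~T. Duong, J. Li, L. Wu and L. Yan, \emph{Global-in-time maximal regularity for the Cauchy problem of the heat equation in BMO and applications}, arXiv:2405.01791.

\bibitem{DH} J. Dziuba\'nski and A. Hejna, \emph{On Lipschitz spaces in the Dunkl setting -- semigroup approach}, arXiv:2408.12399.

\bibitem{FS} C. Fefferman and E.~M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. \textbf{129} (1972), 137--193.

\bibitem{GT} D. Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Mix} \emph{Higher-order Riesz transforms based on mixed-type derivatives and Sobolev embeddings in the context of Dunkl operators}, preprint, arXiv:2612.28883.

\bibitem{HLWW} X. Huo, M.-Y. Lee, C. Wen and L. Wu, \emph{Global-in-time maximal regularity for the Dunkl heat equation in BMO}, arXiv:2611.26250.

\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

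\bibitem{MNS} G. Metafune, L. Negro and C. Spina, \emph{Singular parabolic problems in the half-space}, arXiv:2303.05467.

\bibitem{MW} B. Muckenhoupt and R.~L. Wheeden, \emph{Weighted bounded mean oscillation and the Hilbert transform}, Studia Math. \textbf{54} (1976), 221--237.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Chapter~10, \url{https://dlmf.nist.gov/10}.

\bibitem{OS} T. Ogawa and S. Shimizu, \emph{Maximal regularity for the Cauchy problem of the heat equation in BMO}, Math. Nachr. \textbf{295} (2022), 1406--1442.

\bibitem{Ro} M. R\"osler, \emph{Dunkl operators: theory and applications}, in: Orthogonal Polynomials and Special Functions, Lecture Notes in Math. 1817, Springer, 2003, 93--135.

\end{thebibliography}

\end{document}
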